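\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[An elementary proof of genus stabilization]
{An elementary proof of genus stabilization for curves with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese, L\"onne and Perroni proved that the topological types of
faithful actions of a finite group $G$ on a curve are classified by
their homological invariant $\e$, once the genus $g'$ of the quotient
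curve is large.

We give a short proof of this theorem, based on four moves on Hurwitz
vectors. It also shows that $g'\geq 4|G|$ is enough, for any number of
branch points.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to derive the genus stabilization theorem of
\cite{CLP16} directly from the definitions. We begin with the setting.

Let a finite group $G$ act faithfully on a complex projective curve $C$.
Suppose that $C'=C/G$ has genus $g'$ and that $C\to C'$ has $d$ branch
points. On a geometric basis, the monodromy of the covering takes values
$c_1,\dots,c_d,a_1,b_1,\dots,a_{g'},b_{g'}$ which generate $G$ and satisfy
\[
c_i\neq 1,\qquad c_1\cdots c_d\,[a_1,b_1]\cdots[a_{g'},b_{g'}]=1 .
\]
Let $HS(G;g',d)$ be the set of such tuples, and let $\Map(g',d)$ be the
mapping class group of a closed oriented surface of genus $g'$ with $d$
unordered marked points. The topological types of actions are the
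elements of
\[
\mathcal{O}(G;g',d):=\bigl(HS(G;g',d)/\Aut(G)\bigr)/\Map(g',d),
\]
and they index the irreducible components of the moduli space of curves
with a $G$-action (see \cite{Cat}).

Nielsen \cite{Nie} classified the actions of cyclic groups by the
conjugacy classes of the $c_i$. For abelian groups Edmonds \cite{Edm}
needed in addition a class in a second homology group. For free actions
of any $G$, Livingston \cite{Liv} and Zimmermann \cite{Zim} showed that
the class in $H_2(G,\ZZ)$ is a complete invariant if one may add handles
with trivial monodromy to $C'$. Dunfield and Thurston \cite{DT} deduced
that for $g'\gg0$ no handles have to be added.

For ramified actions, Catanese, L\"onne and Perroni defined the invariant
$\e$ in \cite{CLP15}, and proved the following theorem in \cite{CLP16}
for $g'$ beyond an unspecified bound $s(d)$.

\begin{theo}
For $g'\geq 4|G|$ the invariant $\e$ induces a bijection between
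$\mathcal{O}(G;g',d)$ and the set of admissible classes of degree $d$.
\end{theo}

The precise statement is Theorem \ref{maintheo}.

\medskip
\noindent{\bf Earlier proofs.}
The proof in \cite{CLP16} is a reduction, in several stages, to the
theorem of Livingston and Zimmermann. Funar and Pagotto \cite[\S3]{FP}
treat a version with fixed local monodromies by relative bordism and
Heegaard splittings. Samperton \cite{Sam} uses a classifying space for
branched coverings, when the branching is large as well. All three pass
from stable equivalence to equivalence as in \cite{DT}, by noting that a
chain of surjections of finite sets is eventually bijective. This gives
no bound for $g'$.

\medskip
\noindent{\bf The present proof.}
The only result we quote is the Dehn--Nielsen--Baer theorem, which
translates mapping classes into substitutions. We do not need the
unramified case, Hopf's formula, bordism or $3$-manifolds. There are two
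ideas.

The first is that handles, taken stably, form a group $U$, which acts
transitively on the stable classes with given branching. We embed $U$ in
a central extension of $G$ by adjoining the elements of $G$ one at a
time. The defining relations of the group in which $\e$ takes its values
then show that $\e$ is a complete stable invariant. Ramified and
unramified actions are treated together.

The second is that a trivial handle can be split off at either end of a
long Hurwitz vector, with the same result, while a single move cannot
touch both ends. So trivial handles can be cancelled, in an explicit
range.

\medskip
\noindent{\bf Sources of the ingredients.}
The moves are the usual twists, braid moves and handle slides
(cf.\ \cite{Zim,CLP15}). Lemma \ref{absorb} appears in
\cite[Lemma 2.6]{Zim} and \cite[\S4]{CLP16}, and Lemma \ref{shorten} is
the pigeonhole argument of \cite[Prop.~6.16]{DT}; we prove both. Lemma
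\ref{cancel} is an elementary counterpart of the connectedness of
complexes of subsurfaces with trivial monodromy, which Putman \cite{Put}
studied in the unramified case, with ranges linear in $|G|$.

The use of a monoid of Hurwitz vectors, and of equivariant lifts of
conjugacy classes, goes back to Conway and Parker; see \cite{FV,EVW,Lo},
and \cite{CLP25} for a ring built from handles. A proof of genus
stabilization by a variant of their semigroup was announced in the
introduction of \cite{CLP16}. Finally, the relations we find in $U$ are
Miller's universal commutator relations \cite{Mil}, those of the exterior
square of \cite{BL}. Proposition \ref{extension} is a form of Miller's
theorem, and we prove it directly.

\section{The $\e$-invariant}

This section fixes the notation, recalls the invariant of \cite{CLP15}
and introduces the moves. We write ${}^gx=gxg^{-1}$ and
$[a,b]=aba^{-1}b^{-1}$. Throughout, $G$ is a finite group of order $n$.

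\begin{defin}
A \emph{word} in a group is a finite sequence of letters of two kinds:
\emph{branch letters} $(c)$, with $c\neq1$, and \emph{handles} $(a,b)$.
Words are multiplied by juxtaposition. For a word $X$:
\begin{itemize}
\item its \emph{genus} is the number of its handles;
\item its \emph{evaluation} $\ev(X)$ is the ordered product of the
elements $\ev(c)=c$ and $\ev(a,b)=[a,b]$ given by its letters;
\item its \emph{type} $\nu(X)$ is the formal sum of the conjugacy classes
of its branch entries, and $\Ga_X$ is the union of these classes;
\item ${}^gX$ is obtained by conjugating all its entries by $g$.
\end{itemize}
A \emph{Hurwitz vector} is a word
$(c_1)\cdots(c_d)(a_1,b_1)\cdots(a_{g'},b_{g'})$. Thus $HS(G;g',d)$
consists of the Hurwitz vectors of this shape which have evaluation $1$
and whose entries generate $G$.
\end{defin}

Let $\Phi$ be the free group on the entries of the universal vector
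\[
\omega=(\gamma_1)\cdots(\gamma_d)(\alpha_1,\beta_1)\cdots
(\alpha_{g'},\beta_{g'}).
\]
It is the fundamental group of a surface of genus $g'$ with $d$ punctures
and one boundary circle. Let $\sA$ be the group of automorphisms of
$\Phi$ which fix $\ev(\omega)$ and permute the conjugacy classes of the
$\gamma_i$. Hurwitz vectors are homomorphisms defined on $\Phi$, so $\sA$
acts on them by substitution. The Dehn--Nielsen--Baer theorem
\cite[\S5.7]{ZVC} says that $\sA$ consists exactly of the automorphisms
induced by homeomorphisms of this surface which are the identity on the
boundary. Capping off the boundary, we obtain
\[
\mathcal{O}(G;g',d)=HS(G;g',d)/(\sA\times\Aut(G)).
\]

\begin{defin}
Let $F$ be the free group on symbols $\hat g$, $g\in G$, and let $R$ be
the kernel of $F\to G$, $\hat g\mapsto g$. For a union $\Ga$ of
non-trivial conjugacy classes, $G_\Ga$ is the quotient of $F/[F,R]$ by
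the relations
\begin{equation}\label{rel}
\hat g\,\hat c\,\hat g^{-1}=\widehat{gcg^{-1}}\qquad(g\in G,\ c\in\Ga),
\end{equation}
and $K_\Ga$ is the kernel of $G_\Ga\to G$. If $X$ is a word in $G$ with
$\Ga_X\subset\Ga$, let $\hat X$ be the word in $G_\Ga$ obtained by
replacing each entry $g$ with $\hat g$. Set
\[
\e_\Ga(X):=\ev(\hat X)\in G_\Ga,\qquad \e(X):=\e_{\Ga_X}(X).
\]
\end{defin}

By construction $K_\Ga$ is central in $G_\Ga$, and $\e_\Ga$ is
multiplicative. The group $G_\Ga^{ab}$ is free abelian on the conjugacy
classes in $\Ga$ and the elements of $G\setminus\Ga$, and the image of
$\e_\Ga(X)$ in it is $\nu(X)$.

\subsection{Four moves}

\begin{defin}
Two words are \emph{equivalent}, $X\sim Y$, if they are connected by the
following moves and their inverses, each applied to one letter or to two
adjacent letters. Here $X$ and $Y$ denote letters.
\begin{align}
(a,b)&\sim(ab,b),\qquad (a,b)\sim(a,ba),\tag{T}\label{T}\\
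X\,Y&\sim({}^{\ev(X)}Y)\,X,\tag{B}\label{B}\\
X\,(a,b)&\sim(\ev(X)\,a,\,b)\;{}^bX,\tag{P}\label{P}\\
(x,\,aba^{-1}y)\,(a,b)&\sim(xa,\,b)\;{}^b(x,y).\tag{H}\label{H}
\end{align}
\end{defin}

By iteration, \eqref{B} and \eqref{P} hold for arbitrary words $X,Y$.
Since $y$ is arbitrary, \eqref{H} applies to any two adjacent handles.

\begin{lemma}\label{invariance}
\begin{itemize}
\item[(i)] Equivalent words have the same genus, type and evaluation, and
their entries generate the same subgroup.
\item[(ii)] Equivalent Hurwitz vectors lie in the same $\sA$-orbit.
\item[(iii)] $\e_\Ga$ is constant on equivalence classes and on
$\sA$-orbits.
\end{itemize}
\end{lemma}

\begin{proof}
Each move is an invertible substitution which makes sense in every group.
For instance, from the right side of \eqref{H} one recovers $b$, then $x$
and $y$, then $a$. Up to order, a move replaces the branch entries by
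conjugates. It also preserves the evaluation. This is clear for \eqref{T}
and \eqref{B}. With $p=aba^{-1}$, both sides of \eqref{P} evaluate to
$\ev(X)pb^{-1}$, and both sides of \eqref{H} to
$xpyx^{-1}y^{-1}b^{-1}$. This gives (i). Applying a chain of moves to
$\omega$ gives (ii).

For (iii), apply to $\hat X$ the substitution which takes $X$ to $Y$. The
result lies over $Y$ and has evaluation $\e_\Ga(X)$. Its branch entries
are those of $\hat Y$, by \eqref{rel}. Its other entries differ from
those of $\hat Y$ by central elements, which do not affect commutators.
So its evaluation is also $\e_\Ga(Y)$.
\end{proof}

An automorphism $f$ of $G$ induces isomorphisms $G_\Ga\to G_{f(\Ga)}$,
$\hat g\mapsto\widehat{f(g)}$, which take $\e(X)$ to $\e(f(X))$. Hence
$\e$ induces a map
\[
\hat\e\colon\mathcal{O}(G;g',d)\longrightarrow
\Bigl(\coprod_\Ga K_\Ga\Bigr)\big/\Aut(G).
\]

\section{The main theorem}

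In this section we state the theorem, and reduce it to a statement about
stable equivalence.

\begin{defin}
A formal sum $\nu=\sum n_\sC\,\sC$ of non-trivial conjugacy classes, with
integers $n_\sC\geq0$, is an \emph{admissible type of degree $d$} if
$\sum n_\sC=d$ and the image of $\nu$ in $G^{ab}$ is zero. Its
\emph{support} is the union of the classes with $n_\sC>0$. An element of
$K_\Ga$ is \emph{admissible of degree $d$} if its image in $G_\Ga^{ab}$
is an admissible type of degree $d$ with support $\Ga$.
\end{defin}

Clearly $\e(v)$ is admissible of degree $d$ for every $v\in HS(G;g',d)$.
In \cite{CLP16} the image of $\hat\e$ is described as the preimage of the
admissible types. The necessary conditions on signs, degree and support,
which we have spelled out, are implicit there.

\begin{theo}\label{maintheo}
Let $d\geq0$ and $g'\geq4|G|$. Then $\hat\e$ is injective. Its image
consists of the classes of the admissible elements of degree $d$, and so
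does not depend on $g'$. Every admissible type of degree $d$ is the type
of an element of $HS(G;g',d)$.
\end{theo}

We call a handle $(a,1)$ \emph{null}, and we write $z=(1,1)$. By
\eqref{B}, null handles commute with all words up to equivalence; we use
this without further mention. They do not change $\e_\Ga$, since $\hat1$
is central.

\begin{lemma}\label{absorb}
If $h$ lies in the subgroup generated by the entries of $X$, then
$X\,(a,1)\sim X\,(ha,1)$ for all $a\in G$.
\end{lemma}

\begin{proof}
The elements $h$ with this property form a subgroup, so we may assume
that $X$ is a single letter. Put $b=1$ in \eqref{P} and \eqref{H}. This
gives the property for $h=c$ if $X=(c)$, and for $h=x$ if $X=(x,y)$. As
$(x,y)\sim(xy,y)$, it also holds for $h=xy$ in the second case.
\end{proof}

\begin{lemma}\label{shorten}
A word of genus at least $2n$ is equivalent to $vz$ for some Hurwitz
vector $v$.
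\end{lemma}

\begin{proof}
Move the branch letters to the front by \eqref{B}. Consider $n$
consecutive handles $(a_1,b_1)\cdots(a_n,b_n)$. Two of the $n+1$ elements
$1,\ a_1,\ a_1a_2,\ \dots,\ a_1\cdots a_n$ coincide, so
$a_i\cdots a_j=1$ for some $i\leq j$. Using \eqref{H}, move the $j$-th
handle leftwards to position $i$. It becomes
$(a_i\cdots a_j,b_j)=(1,b_j)$, and $(1,b_j)\sim(b_j,b_j)\sim(b_j,1)$ by
\eqref{T}. Move this null handle to the right end, and repeat with the
remaining handles.

This can be done $n+1$ times, so we obtain two equal null handles.
Finally, $(b,1)(b,1)\sim(b,1)\,z$ by Lemma \ref{absorb}.
\end{proof}

\begin{lemma}\label{cancel}
If $X$ and $Y$ have genus at least $4n$ and $Xz\sim Yz$, then $X\sim Y$.
\end{lemma}

\begin{proof}
Let $W$ be a word of genus greater than $4n$. Write $W=W_1W_2W_3$, where
$W_1$ is the shortest initial segment of genus $2n$ and $W_3$ is the
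shortest final one. Then $W_2$ is not empty. By Lemma \ref{shorten} there
are words with $W_1\sim W_1'z$ and $W_3\sim W_3'z$, and then
\[
W_1'W_2W_3\sim W_1'W_2W_3'z\sim W_1W_2W_3' .
\]
The left side does not involve $W_3'$ and the right side does not involve
$W_1'$. So their common equivalence class $\delta(W)$ depends only on
$W$.

A move on $W$ takes place within $W_2W_3$ or within $W_1W_2$. In the
first case $W_1$ is unchanged, and $W_1'W_2W_3$ undergoes the same move.
The second case is symmetric. Hence $\delta$ is constant on equivalence
classes. For $W=Xz$ we may take for $W_3'$ the word $W_3$ without its
last letter, so $\delta(Xz)$ is the class of $X$. The lemma follows.
\end{proof}

We call $X$ and $Y$ \emph{stably equivalent} if $XN\sim YN'$ for some
products $N,N'$ of null handles. The next section proves the following.

\begin{theo}\label{stable}
Two words $X,Y$ in $G$ with $\nu(X)=\nu(Y)$ and $\e(X)=\e(Y)$ are stably
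equivalent.
\end{theo}

\begin{proof}[Proof of Theorem \ref{maintheo}]
Let $v,w\in HS(G;g',d)$ have the same image under $\hat\e$. After
applying an automorphism of $G$ to $w$, we have $\Ga_v=\Ga_w$ and
$\e(v)=\e(w)$, hence also $\nu(v)=\nu(w)$. Theorem \ref{stable} gives
$vN\sim wN'$, where $N$ and $N'$ necessarily have the same genus $k$.
Since the entries of $v$, and those of $w$, generate $G$, Lemma
\ref{absorb} gives $vz^k\sim wz^k$. Then $v\sim w$ by Lemma \ref{cancel},
and $\hat\e$ is injective by Lemma \ref{invariance}(ii).

Let $\xi\in K_\Ga$ be admissible of degree $d$, with image $\nu$ in
$G_\Ga^{ab}$. Choose a word $(c_1)\cdots(c_d)$ of type $\nu$. Then
$(\hat c_1\cdots\hat c_d)^{-1}\xi$ is a product of commutators in
$G_\Ga$. As $K_\Ga$ is central, each of them has the form
$[\hat a,\hat b]$. So $\xi=\e(v)$ for a Hurwitz vector $v$ of type $\nu$,
and $\ev(v)=1$ because $\xi\in K_\Ga$. Append null handles until the
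entries generate $G$ and the genus is at least $g'$. Then lower the genus
to $g'$ by applying Lemma \ref{shorten} and deleting $z$, as often as
needed. By Lemma \ref{invariance} the result lies in $HS(G;g',d)$ and has
invariant $\xi$.

Finally, let $(c_1)\cdots(c_d)$ have a given admissible type $\nu$. Then
$c_1\cdots c_d\in[G,G]$, so this word extends to a Hurwitz vector with
evaluation $1$. Its invariant is an admissible element over $\nu$, to
which the previous paragraph applies.
\end{proof}

\section{Proof of Theorem \ref{stable}}

Stable equivalence is compatible with juxtaposition and with conjugation.
So the stable classes of words form a monoid $M$, on which $G$ acts by
automorphisms, and $\ev\colon M\to G$ is a homomorphism. Let $a\wedge b$
be the class of the handle $(a,b)$, and let $U\subset M$ be the submonoid
generated by these classes.

\subsection*{1st step: $U$ is a group, transitive on the classes of a
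given type}

\begin{lemma}\label{identities}
For $a,b,g,x,y\in G$ and $X,Y\in M$ we have
\begin{gather}
a\wedge1=a\wedge a=1\wedge a=1,\label{triv}\\
xa\wedge b=(x\wedge{}^ab)\,(a\wedge b),\label{left}\\
x\wedge by=(x\wedge b)\;{}^b(x\wedge y),\label{right}\\
(b\wedge a)(a\wedge b)=1,\label{skew}\\
{}^gX=(g\wedge\ev(X))\,X,\label{conj}\\
XY=(\ev(X)\wedge\ev(Y))\,YX.\label{comm}
\end{gather}
In particular $U$ is a group.
\end{lemma}

\begin{proof}
Null handles are trivial in $M$, so \eqref{T} gives \eqref{triv}. The
cases $y=1$ and $a=1$ of \eqref{H} are \eqref{left} and \eqref{right}. By
\eqref{T},
\[
b\wedge a=ba^{-1}\wedge a=ba^{-1}\wedge aba^{-1},
\]
so \eqref{left} with $x=ba^{-1}$ gives
$(b\wedge a)(a\wedge b)=b\wedge b=1$. The case $a=1$, $b=g$ of \eqref{P}
reads $X=(\ev(X)\wedge g)\,{}^gX$, which is \eqref{conj} in view of
\eqref{skew}. Lastly, \eqref{comm} follows from \eqref{B} and
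\eqref{conj}.
\end{proof}

\begin{lemma}\label{transitive}
If $X,Y\in M$ have the same type, then $Y=uX$ for some $u\in U$.
\end{lemma}

\begin{proof}
By \eqref{comm} we have $ZU\subset UZ$ for all $Z\in M$. So the orbits
$UZ$ form a quotient monoid of $M$. In this quotient handles are trivial,
conjugate branch letters are equal by \eqref{conj}, and all letters
commute by \eqref{comm}. Hence the orbit of a word depends only on its
type.
\end{proof}

\subsection*{2nd step: embedding $U$ in a central extension of $G$}

\begin{prop}\label{extension}
There are a group $E$ containing $U$ and a surjective homomorphism
$\pi\colon E\to G$ extending $\ev$, such that
\begin{equation}\label{star}
[e,f]=\pi(e)\wedge\pi(f)\qquad\text{for all } e,f\in E.
\end{equation}
In particular, $\ker\pi$ is central in $E$.
\end{prop}

\begin{proof}
Consider pairs $(E,\pi)$ consisting of a group $E\supset U$ and a
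homomorphism $\pi\colon E\to G$ extending $\ev$. For $x\in G$ and
$f\in E$ put
\[
\theta_x(f):=(x\wedge\pi(f))\,f .
\]
Then $\pi(\theta_x(f))={}^x\pi(f)$, and $\theta_x(u)={}^xu$ for $u\in U$
by \eqref{conj}. Condition \eqref{star} says that
$efe^{-1}=\theta_{\pi(e)}(f)$. So it implies
\begin{equation}\label{weak}
eue^{-1}={}^{\pi(e)}u\qquad\text{for all } e\in E,\ u\in U.
\end{equation}

Whenever \eqref{weak} holds, $\theta$ is an action of $G$ on $E$ by
automorphisms. Indeed $\theta_1$ is the identity by \eqref{triv}, we have
$\theta_x\theta_a=\theta_{xa}$ by \eqref{left}, and \eqref{right} and
\eqref{weak} give
\[
\theta_x(ef)=(x\wedge\pi(e))\cdot e\,(x\wedge\pi(f))\,e^{-1}\cdot ef
=\theta_x(e)\,\theta_x(f).
\]

The pair $(U,\ev)$ satisfies \eqref{star}, by \eqref{comm}. As $G$ is
finite, it is enough to enlarge a pair $(E,\pi)$ satisfying \eqref{star}
so that a given $g\in G$ lies in the image of $\pi$. Let
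\[
E':=E\rtimes\langle t\rangle,\qquad tft^{-1}=\theta_g(f),
\]
with $t$ of infinite order. Since $\pi(\theta_g(f))={}^g\pi(f)$, we can
extend $\pi$ to $E'$ by $\pi(t)=g$.

Condition \eqref{weak} holds for $e\in E$ and for $e=t$, hence for all
$e\in E'$. So $\theta$ is an action on $E'$ by automorphisms, and
\eqref{star} for $E'$ asserts that two actions of $E'$ on itself by
automorphisms coincide. It therefore suffices to check \eqref{star} for
$e,f$ in the generating set $E\cup\{t\}$. For $e,f\in E$ it holds by
assumption. For $e=t$ and $f\in E$ it holds by construction, and
\eqref{skew} allows us to exchange $e$ and $f$. For $e=f=t$ it holds by
\eqref{triv}.

The last assertion follows from \eqref{star} and \eqref{triv}.
\end{proof}

\subsection*{3rd step: comparison with $G_\Ga$}

Let $X,Y$ be as in Theorem \ref{stable}, regarded as elements of $M$, and
put $\Ga=\Ga_X=\Ga_Y$. By Lemma \ref{transitive} we have $Y=uX$ with
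$u=\prod_j(a_j\wedge b_j)$. Since $\e_\Ga$ is multiplicative and constant
on stable classes, the hypothesis $\e(X)=\e(Y)$ gives
\begin{equation}\label{hyp}
\prod_j[\hat a_j,\hat b_j]=1\quad\text{in } G_\Ga .
\end{equation}
We have to show that $u$ lies in the stabilizer
\[
T:=\{u'\in U\mid u'X=X\}.
\]
The elements of $T$ have evaluation $1$. So $T$ is central in the group
$E$ of Proposition \ref{extension}, and $\pi$ makes $E/T$ a central
extension of $G$.

Let $c$ be a branch entry of $X$, and let $g\in G$ commute with $c$. Then
$g\wedge c$ has evaluation $1$, so it is central in $M$ by \eqref{comm}.
Moreover $(g\wedge c)\,(c)=(c)$ by \eqref{conj}. Hence $g\wedge c\in T$.
By \eqref{star}, a lift $\tilde c\in E/T$ of $c$ thus commutes with every
lift of every such $g$. This means that $\pi$ maps the conjugacy class of
$\tilde c$ bijectively onto that of $c$.

Choose one such $c$ and one $\tilde c$ for each conjugacy class in $\Ga$.
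Define $s\colon G\to E/T$ on $\Ga$ by the inverses of these bijections,
and on $G\setminus\Ga$ by arbitrary lifts. Then
\[
s(g)\,s(c)\,s(g)^{-1}=s(gcg^{-1})\qquad(g\in G,\ c\in\Ga).
\]
So the homomorphism $F\to E/T$, $\hat g\mapsto s(g)$, respects the
relations \eqref{rel}. It also kills $[F,R]$, because it maps $R$ into
the centre. Hence it factors through $G_\Ga$. Applying it to \eqref{hyp}
and using \eqref{star}, we find in $E/T$ that
\[
1=\prod_j[s(a_j),s(b_j)]=\prod_j(a_j\wedge b_j)\,T=uT .
\]
Thus $u\in T$, and $Y=uX=X$ in $M$. This proves Theorem \ref{stable}, and
with it Theorem \ref{maintheo}. \qed

\end{document}
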